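# Completeness of Darboux-Bäcklund Transformations for Rational Solutions of the $q$-Deformed Korteweg-de Vries Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for $q$ not a root of unity, the elementary Darboux-Bäcklund transformations (DBTs) generate all solutions of the $N$-th $q$-KdV hierarchy that are rational in $x$. Every such solution is reached from a stationary operator $P(\partial_q+\sigma(x))$ by finitely many DBTs, through rational solutions only. The first flow alone forces this, and nothing is assumed about the poles or the growth of the coefficients. The same conclusion holds for the full $q$-KP hierarchy. We deduce a Wronskian formula for all rational solutions and list explicitly those without fixed poles.

## I. INTRODUCTION

The decaying rational solutions of the Korteweg-de Vries (KdV) equation have long been completely understood. By the work of Airault, McKean and Moser [1] and of Adler and Moser [2], they are exactly the potentials reached from zero by repeated Darboux transformations. Krichever, Shiota and Wilson [3] gave the corresponding description for the Kadomtsev-Petviashvili (KP) hierarchy. Decay is essential here, since the KdV equation is also solved by a multiple of $x/t$.

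The $q$-deformed hierarchies [4] replace $\partial_x$ by a $q$-difference operator. Tu, Shaw and Lee [5] found their elementary DBTs and iterated them to obtain Wronskian-type and binary-type tau-functions. He, Li and Cheng [6] treated mixed iterations and the $q$-KP hierarchy. Rational solutions were built from $q$-Schur polynomials by Haine and Iliev [7], from shifted classical tau-functions by Adler, Horozov and van Moerbeke [8], and from a $q$-deformed adelic Grassmannian by Iliev [9]; see also [10].

These works construct solutions. The nearest converse known to us concerns the additive discrete KP hierarchy, and it assumes a polynomial tau-function with zeros in general position [11]. To our knowledge, it has not been determined which rational solutions of the $q$-deformed hierarchies the DBTs can reach.

We show that they reach all of them, once the vacuum $\partial_q^N$ is replaced by the family of stationary operators $P(\partial_q+\sigma(x))$. Here $P$ is a polynomial and $\sigma$ is an arbitrary rational function. Poles may be multiple, may differ by powers of $q$, and may be independent of time. No decay is required and no tau-function is assumed to exist.

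Three ideas come from earlier work. We read the $q$-shift as a Darboux transformation of an operator in $t_1$, as in [8,12]. We use formal wave functions with controlled poles, following Krichever [13]. The rationality criterion of Sec. IV is a $q$-analogue of one by Haine, Horozov and Iliev [14], who point to similar conditions in [10]. The main new step is a rigidity argument (Propositions 5 and 6) which makes the wave function polynomial in a suitable spectral parameter.

Sec. II sets up the operators and the formal wave function. Sec. III proves the completeness theorem, and Sec. IV turns it into Wronskian formulas. Sec. V works out the case $N=2$, and Sec. VI discusses the hypotheses.

## II. $q$-DEFORMED PSEUDODIFFERENTIAL OPERATORS

Throughout, $q\in\mathbb C^\times$ is not a root of unity. Let $I$ be the set of flows under consideration; it always contains $1$. Functions of the times are taken from an algebraically closed field $F$ with commuting derivations $\partial_n=\partial/\partial t_n$, $n\in I$, whose common constants are $\mathbb C$. One may take the algebraic closure of a field of meromorphic functions, or of the fraction field of $\mathbb C[[t_n:n\in I]]$. We put
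$$K=F(x),\qquad \partial=\partial_1,\qquad C_1=\{c\in F:\partial c=0\}.$$
The field $C_1$ is algebraically closed, and the kernel of $\partial$ in $K$ is $C_1(x)$.

Let $\theta(h)(x)=h(qx)$ and
$$\partial_q=\frac1{(q-1)x}(\theta-1),\qquad \Lambda=\partial_q+\frac1{(q-1)x},\qquad \Lambda h=\theta(h)\Lambda .$$
The $q$-differential operators form the ring $\mathcal D=K[\partial_q]=K[\Lambda]$. The $q$-pseudodifferential operators ($q$-PDOs) form $K((\Lambda^{-1}))$. The subscript $+$ denotes the part in $\mathcal D$. For an operator $X$, the symbols $\theta(X)$ and $\partial_nX$ refer to its coefficients.

A *rational solution of the $q$-KP hierarchy* is a $q$-PDO $\mathcal L$ with coefficients in $K$ such that
$$\partial_n\mathcal L=[B_n,\mathcal L],\qquad B_n=(\mathcal L^n)_+,\qquad B_1=\partial_q+s=\Lambda+f \tag{2.1}$$
for all $n\ge1$. A *rational solution of the first $q$-KdV flow* is an operator $L=\partial_q^N+u_{N-1}\partial_q^{N-1}+\dots+u_0\in\mathcal D$, $N\ge2$, together with $s\in K$, such that
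$$\partial L=[B_1,L],\qquad B_1=\partial_q+s=\Lambda+f,\qquad u_{N-1}=s+\theta(s)+\dots+\theta^{N-1}(s). \tag{2.2}$$
Proposition 2 provides a root $\mathcal L=L^{1/N}$ with coefficients in $K$. The further flows $\partial_nL=[B_n,L]$, $n\in I$, are defined with this root.

For $\sigma\in\mathbb C(x)$ write
$$D=\partial_q+\sigma=\Lambda+\mu .$$
Let $g(w)=w+O(w^{-1})$ be a series in $\mathbb C((w^{-1}))$, and let $\omega_n(w)$ be the polynomial part of $g(w)^n$. Then $g(D)$ solves (2.1) with $B_n=\omega_n(D)$. We call it a *stationary solution*. If $P=g^N$ is a polynomial, then $P(D)$ is a stationary solution of the $q$-KdV hierarchy.

The *elementary DBT* of [5] is conjugation by $\theta(\phi)\partial_q\phi^{-1}$. Here $\partial_n\phi=(B_n\phi)$, and in the $q$-KdV case also $(L\phi)=\lambda\phi$ with $\lambda\in\mathbb C$. The wave function $\phi$ need not be rational and may be adjoined to $K$ as a new symbol.

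A point of $F\cup\{\infty\}$ is *fixed* if it lies in $C_1\cup\{\infty\}$, and *moving* otherwise. Let $\mathcal O\subset K$ be the ring of functions with no fixed pole. Let $\mathcal P_a$ be the span of the $(x-a)^{-j}$, $j\ge1$, over $F$. The following facts are immediate from partial fractions.

**Proposition 1:**

(a) The derivation $\partial$ does not raise the order of a pole at a fixed point. The ring $\mathcal O$ is stable under $\theta$ and all $\partial_n$. An element of $\mathcal O$ without moving poles lies in $F$, so $\mathcal O\cap C_1(x)=C_1$.

(b) If $q^ia$ and $q^ja$ are the first and last poles of $h$ on the orbit of $a\in F^\times$, then $(\theta-1)h$ has poles at $q^{i-1}a$ and $q^ja$. At $0$ and $\infty$, the functions $h$ and $(\theta-1)h$ have poles of the same order.

(c) Both $\theta$ and $\partial$ respect partial fractions, and $\theta(\mathcal P_{qa})=\mathcal P_a$. If $a$ is moving, $\partial$ is injective on $\mathcal P_a$ and raises the order of the pole by one.

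We next introduce the formal wave function. For $R=z+O(1)\in K((z^{-1}))$, let $\Lambda$ act on the space $K((z^{-1}))\psi$ by
$$\Lambda(h\psi)=\theta(h)R\,\psi ,$$
with $z$ treated as a constant. Since $\Lambda^j\psi=(z^j+\cdots)\psi$, the map $X\mapsto X\psi$ is a bijection from the $q$-PDOs onto this space. The equation $\mathcal L\psi=z\psi$ determines $R$ from $\mathcal L$, and $\mathcal L$ from $R$.

If $\mathcal L$ satisfies (2.1) for $n\in I$, define $\partial_n(X\psi)=(\partial_nX+XB_n)\psi$. This action commutes with $\Lambda$ and, by the Lax equation, with $z$. Write $\partial_n\psi=J_n\psi$, so that $J_n=z^n+O(z^{-1})$. Commutation with $\Lambda$ reads
$$(\theta-1)J_n=\frac{\partial_nR}{R}. \tag{2.3}$$
The series $J_1$ will be denoted by
$$y=z+\sum_{k\ge1}y_kz^{-k}=R+f .$$
Each $\partial_n$ preserves $\mathcal D\psi$, and comparison of leading terms gives $K[\partial]\psi=\mathcal D\psi$.

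## III. COMPLETENESS OF THE ELEMENTARY DARBOUX-BÄCKLUND TRANSFORMATIONS

**Theorem 1:** Let $\mathcal L$ be a rational solution of the $q$-KP hierarchy, or let $\mathcal L=L^{1/N}$ for a rational solution $L$ of any set of $q$-KdV flows containing the first. There are a stationary solution $g(D)$ and a monic $T\in\mathcal D$, of some order $m$, such that
$$\mathcal L=Tg(D)T^{-1},\qquad \partial_nT=B_nT-T\omega_n(D)\quad(n\in I). \tag{3.1}$$
In the $q$-KdV case $P=g^N$ is a polynomial and $L=TP(D)T^{-1}$.

Conjugation by $T$ is a composition of $m$ elementary DBTs, and every intermediate operator is a rational solution of the same equations. The function $\sigma$ is determined by the condition that $s-\sigma$ lie in $\mathcal O$ and vanish at $x=0$.

### A. Absence of fixed poles

The coefficients of the Lax operator may have fixed poles. We first show that those of $y$ do not.

**Proposition 2:** A rational solution of (2.2) has a unique root $\mathcal L=\Lambda+f+O(\Lambda^{-1})$ with coefficients in $K$. This root satisfies (2.1) for $n=1$ and for every further flow that $L$ satisfies. All $y_k$ lie in $\mathcal O$.

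*Proof.* Work in the ring $K[\partial,\Lambda]$, modulo the left ideal generated by $\partial-B_1$. Every operator is congruent to exactly one element of $K[\partial]$, and
$$\Lambda^j\equiv(\partial-\theta^{j-1}(f))\cdots(\partial-\theta(f))(\partial-f).$$
Let $M\in K[\partial]$ be congruent to $L$. The last equation of (2.2) gives $M=\partial^N+\sum_{j\ge2}v_j\partial^{N-j}$. The Lax equation says that $\partial-B_1$ commutes with $L$. Hence $(\partial-B_1)M\equiv0$, that is,
$$\theta(M)(\partial-f)=(\partial-f)M. \tag{3.2}$$

Let $a$ be a fixed point, with local parameter $\epsilon=x-a$ or $\epsilon=1/x$. For $r>0$, give $\epsilon$ the weight $-1$ and $\partial$ the weight $r$. By Proposition 1(a), the parts of top weight multiply as elements of the commutative domain $F[\epsilon^{\pm1},p]$, where $p$ stands for $\partial$. So (3.2) shows that $M$ and $\theta(M)$ have the same top part for every $r$. Put
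$$r(a)=\max\Bigl(0,\ \max_j\frac{-\operatorname{ord}_av_j}{j}\Bigr).$$
This is the infimum of the $r$ for which the top part of $M$ is $p^N$. Therefore $r(qa)=r(a)$.

If $a\ne0,\infty$, then $r(a)=0$, because $M$ has finitely many poles. Suppose that $a\in\{0,\infty\}$ and $r=r(a)>0$. The top part then contains a nonzero term $c\,\epsilon^{-rj}p^{N-j}$, which $\theta$ multiplies by $q^{\mp rj}\ne1$. This is a contradiction, so all $v_j$ lie in $\mathcal O$.

There is a unique series $y=z+O(z^{-1})$ with $Me^{\int y}=z^Ne^{\int y}$. Its coefficients are differential polynomials in the $v_j$, so they lie in $\mathcal O$. Put $R=y-f$. By (3.2), the series $y+\partial R/R$ solves the same problem for $\theta(M)$, so it equals $\theta(y)$.

Thus the action $\partial\psi=y\psi$ commutes with $\Lambda$, and $(\partial-B_1)\psi=0$. Define $\mathcal L$ by $\mathcal L\psi=z\psi$. Then $\mathcal L_+=B_1$ and $[\partial-B_1,\mathcal L]\psi=0$, which is (2.1) for $n=1$. Also $L\psi=M\psi=z^N\psi$, so $\mathcal L^N=L$.

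Finally, $1+\theta+\dots+\theta^{N-1}$ is injective on $K$. By inspection of leading coefficients, this makes the root unique and makes $\partial_nL=[B_n,L]$ imply (2.1). ∎

**Proposition 3:** For a rational solution of the $q$-KP hierarchy, all $y_k$ lie in $\mathcal O$.

*Proof.* We first recall a form of Sato's formula [15], with its derivation. Let $\Delta=\sum_n\partial_n/(n\zeta^n)$, and let $\Phi$ be the power series $(e^{-\Delta}-1)/\Delta$. Then
$$e^{-\Delta}\psi=(1-z/\zeta)\,U\psi,\qquad U=\exp\Bigl(\Phi\sum_n\frac{J_n-z^n}{n\zeta^n}\Bigr)=1+\frac{U_1(\zeta)}z+\cdots .$$
Each coefficient of $e^{-\Delta}\psi$ with respect to $\zeta^{-1}$ lies in $\mathcal D\psi$ and has degree at most one in $z$. Hence $(\zeta-z)U+y(z)$ does not depend on $z$. Since $U\in K[[z^{-1},\zeta^{-1}]]$, we may set $z=\zeta$, which shows that this expression equals $y(\zeta)$. Its $z^0$ coefficient gives $y(\zeta)=\zeta-U_1(\zeta)$.

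By (2.3), the $z^{-1}$ coefficient of $(\theta-1)J_n$ is $-\partial_nf$. So $(\theta-1)U_1=-\Phi\Delta f$. Renaming $\zeta$ as $z$ and writing $\Gamma=e^{-\Delta}$, we obtain
$$\Gamma(f)-f=(\theta-1)y=\partial R/R. \tag{3.3}$$

The map $\Gamma$ embeds the field $F$ in $\Omega=F((z^{-1}))$ and commutes with $\partial$. Write $f=f_0+\sum_{a\ne0}f_a$, with $f_0$ a Laurent polynomial and $f_a\in\mathcal P_a$. Put $d_a=\Gamma(f_a)-f_a\in\Omega(x)$.

By (3.3), the Laurent polynomial part of $y$ lies in $\Omega[x,x^{-1}]$. Its polar part at $a\neq0$, taken coefficient by coefficient, is
$$\sum_{j\ge1}\theta^{-j}(d_{q^{-j}a})=-\sum_{j\ge0}\theta^{j}(d_{q^{j}a}).$$
These sums are finite, and they vanish for all but finitely many $a$. Hence $y$ and $R$ lie in $\Omega(x)$. It follows that $\partial R/R$ has no pole at $\infty$ or at any point of $\Omega$ annihilated by $\partial$.

Let $a\ne0,\infty$ be a fixed pole of $f$. Then $\Gamma(a)$ is a pole of $\Gamma(f)$ and is annihilated by $\partial$. If $\Gamma(a)\neq a$, then $\Gamma(a)\notin F$, so it is a pole of $\Gamma(f)-f$. This contradicts (3.3). Thus $\Gamma(a)=a$. Now $d_a$ is the polar part of $\partial R/R$ at $a$, so $d_a=0$. Likewise $d_0$ has no pole at $0$ or $\infty$. Therefore $(\theta-1)y_k\in\mathcal O$, and Proposition 1(b) gives $y_k\in\mathcal O$. ∎

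### B. The wave function

In this subsection we use only the facts that $y_k\in\mathcal O$ and $(\theta-1)y=\partial R/R$.

**Proposition 4:** There are a finite-dimensional $F$-space $\mathcal V\subset\mathcal O$, a finite-dimensional $C_1$-space $H\subset C_1(x)$ containing $1$, and series
$$\xi=1+O(z^{-1})\in\mathcal V[[z^{-1}]],\qquad \rho=z+O(1)\in H((z^{-1})),\qquad \gamma=z+O(z^{-1})\in F((z^{-1}))$$
such that
$$y=\gamma+\frac{\partial\xi}{\xi},\qquad R=\rho\,\frac{\theta(\xi)}{\xi}. \tag{3.4}$$

*Proof.* The coefficient $l_k$ of $z^{-k}$ in $\log(R/z)$ is a polynomial in $f,y_1,\dots,y_{k-1}$, and
$$(\theta-1)y_k=\partial l_k .$$
Choose a finite set $S$ of moving points which contains the moving poles of $f$ and meets each $q$-orbit in consecutive points. By induction and Proposition 1(b), all poles of all $y_k$ lie in $S$.

For moving $a$, the same equation shows that the polar part of $y_k$ at $qa$ lies in $\partial\mathcal P_{qa}$ if and only if its polar part at $a$ lies in $\partial\mathcal P_a$. This condition holds outside $S$, hence at every moving point. So $y_k=\gamma_k+\partial r_k$ with $\gamma_k\in F$ and $r_k\in\bigoplus_{a\in S}\mathcal P_a$.

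Put $\xi=\exp\sum r_kz^{-k}$, $\gamma=z+\sum\gamma_kz^{-k}$ and $\rho=R\xi/\theta(\xi)$. Then (3.4) holds, and $\partial\rho/\rho=(\theta-1)\gamma=0$. So the coefficients of $\rho$ lie in $C_1(x)$. At a fixed point the orders of their poles are bounded by that of $f$. This gives $H$.

Let $n(a)$ be the supremum of the orders of the poles of the coefficients of $\xi$ at $a$. It vanishes outside $S$. By (3.4),
$$\theta(\xi)=\rho^{-1}(\partial\xi+\gamma\xi-f\xi),$$
and the coefficients of $\rho^{-1}$ have no moving poles. So $n(qa)$ is finite whenever $n(a)$ is. Thus $n$ is finite on $S$, which gives $\mathcal V$. ∎

Equation (3.4) says that $\xi$ spans a line stable under
$$\nabla=\partial-f-\rho\,\theta .$$
The existence of a stable subspace restricts $\rho$ severely.

**Proposition 5:** Let $\mathcal V$ and $H$ be as above, and let $\rho$ be any element of $H((\epsilon))$ with a pole at $\epsilon=0$. Let $\mathcal N\subset\mathcal V((\epsilon))$ be a nonzero $F((\epsilon))$-subspace stable under $\nabla$. Then $\dim\mathcal N=1$, and the coefficients of the negative powers of $\epsilon$ in $\rho$ lie in $C_1$.

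*Proof.* Write $\rho=\epsilon^{-r}(\rho_0+O(\epsilon))$ with $r\ge1$ and $\rho_0\ne0$. Let $\mathcal N_0\subset\mathcal V$ be the reduction of $\mathcal N\cap\mathcal V[[\epsilon]]$ modulo $\epsilon$. It has the same dimension as $\mathcal N$. It is stable under $\rho_0\theta$, which is the reduction of $-\epsilon^r\nabla$.

The function $\rho_0$ has no moving zeros or poles. If $h\in\mathcal N_0$ had a moving pole $a$, then $(\rho_0\theta)^jh$ would have a pole at $q^{-j}a$ for every $j\ge0$. This is impossible in the finite-dimensional space $\mathcal V$. Hence $\mathcal N_0=F$.

So $\mathcal N$ is spanned by a series $\xi=1+O(\epsilon)$, and $\nabla\xi=-\gamma\xi$ for some $\gamma\in F((\epsilon))$. This means that
$$\rho=\Bigl(\gamma+\frac{\partial\xi}\xi-f\Bigr)\frac{\xi}{\theta(\xi)} .$$
The function $f$ does not contribute to the negative powers of $\epsilon$. Their coefficients therefore lie in $\mathcal O\cap C_1(x)=C_1$. ∎

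For $\epsilon=z^{-1}$, the last assertion says nothing new about $\rho$. We obtain information by applying it to other expansions of the same coefficients.

Call a polynomial $\Xi\in\mathcal V[w]$ *primitive* if its coordinates in a basis of $\mathcal V$ have no common factor in $F[w]$. Bézout's identity then gives
$$c\in F((w^{-1})),\quad c\,\Xi\in K[w]\quad\Longrightarrow\quad c\in F[w]. \tag{3.5}$$

**Proposition 6:** There are $\mu\in C_1(x)$, a series $w=z+O(z^{-1})\in C_1((z^{-1}))$ and a monic primitive polynomial $\Xi=\sum_{j\le m}\Xi_jw^j\in\mathcal V[w]$ such that
$$y=w+\frac{\partial\Xi}{\Xi},\qquad R=(w-\mu)\frac{\theta(\Xi)}{\Xi}. \tag{3.6}$$

*Proof.* Choose a basis $\eta_0=1,\eta_1,\dots,\eta_d$ of $H$ and write $\rho=\sum c_j\eta_j$ with $c_j\in C_1((z^{-1}))$. Put $E=C_1(c_0,\dots,c_d)$. The fields $F$ and $C_1((z^{-1}))$ are linearly disjoint over $C_1$. So the compositum $\mathbb E=FE\subset F((z^{-1}))$ is the fraction field of $F\otimes_{C_1}E$, with $\partial$ acting on the first factor.

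Define subspaces of $\mathcal V\otimes_F\mathbb E$ by
$$\mathcal N^0=\mathcal V\otimes_F\mathbb E,\qquad \mathcal N^{i+1}=\{v\in\mathcal N^i:\nabla v\in\mathcal N^i\}.$$
The map $v\mapsto\nabla v$ modulo $\mathcal N^i$ is $\mathbb E$-linear on $\mathcal N^i$. So these subspaces commute with extension of scalars to any differential field containing $\mathbb E$. Over $F((z^{-1}))$ they all contain $\xi$. The chain therefore ends in a nonzero $\nabla$-stable subspace $\mathcal N$.

Suppose that $c_j\notin C_1$ for some $j\ge1$. Then $c_j$ is part of a transcendence basis of $E$ over $C_1$. Send $c_j$ to $\epsilon^{-1}$, and send the other members of the basis to series in $C_1((\epsilon))$ that are algebraically independent over $C_1(\epsilon)$. The field of Puiseux series is algebraically closed, so after replacing $\epsilon$ by a root this extends to an embedding $E\to C_1((\epsilon))$.

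By linear disjointness, it extends further to a differential embedding $\mathbb E\to F((\epsilon))$. The image of $\rho$ has a negative power of $\epsilon$ whose coefficient involves $\eta_j$, and the image of $\mathcal N$ spans a nonzero stable subspace. This contradicts Proposition 5.

Hence $c_j\in C_1$ for all $j\ge1$. So $\rho=w-\mu$ with $w$ and $\mu$ as stated, and $\mathbb E=F(w)$.

Proposition 5 with $\epsilon=z^{-1}$ gives $\dim\mathcal N=1$. Thus $\xi=c\,\Xi$, with $\Xi\in\mathcal V[w]$ primitive and $c\in F((z^{-1}))$. Since $\xi=1+O(z^{-1})$, we may take $\Xi$ monic. The series $\tilde\gamma=\gamma+\partial c/c$ equals $w+O(w^{-1})$ and satisfies $\tilde\gamma\,\Xi=-\nabla\Xi\in K[w]$. By (3.5), $\tilde\gamma=w$. Now (3.4) becomes (3.6). ∎

### C. The gauge operator

We prove (3.1). Put $\psi_0=\Xi^{-1}\psi$ and $D=\Lambda+\mu$. By (3.6),
$$D\psi_0=w\psi_0,\qquad \partial\psi_0=w\psi_0 .$$
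The map $X\mapsto X\psi_0$ is injective on $q$-PDOs, and $\mathcal D\psi_0=K[w]\psi_0$. Define
$$T=\Xi(D)=\sum_j\Xi_jD^j,$$
so that $T\psi_0=\psi$. Inverting $w(z)$ gives $z=g(w)$. Then $\mathcal L\psi=z\psi$ becomes $\mathcal LT=Tg(D)$.

For $n\in I$, write $\partial_n\psi_0=\tilde\omega_n\psi_0$. Then $\tilde\omega_n=J_n-\partial_n\Xi/\Xi$, where $\partial_n$ acts at fixed $z$.

We claim that $\tilde\omega_n$ has coefficients in $\mathcal O$. The series $\partial^j\psi/\psi=z^j+\cdots$ have such coefficients, and $J_n$ is a $K$-linear combination of them. The condition $J_n=z^n+O(z^{-1})$ determines this combination recursively within $\mathcal O$. The series $\partial_n\Xi/\Xi$ also has coefficients in $\mathcal O$, which proves the claim.

Since $\partial_n$ commutes with $\Lambda$,
$$(\theta-1)\tilde\omega_n=\frac{\partial_nw-\partial_n\mu}{w-\mu}.$$
The coefficients on the right lie in $C_1(x)$. Those on the left lie in $\mathcal O$ and vanish at $x=0$. So both sides are zero.

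Now $\partial_nw=O(z^{-1})$, while $\mu$ does not depend on $z$. Hence $\partial_nw=\partial_n\mu=0$ for all $n\in I$. Thus $g\in\mathbb C((w^{-1}))$, $\mu\in\mathbb C(x)$ and $\tilde\omega_n\in F((w^{-1}))$. Furthermore,
$$\tilde\omega_n\Xi\psi_0=(B_nT-\partial_nT)\psi_0\in K[w]\psi_0 .$$
By (3.5), $\tilde\omega_n$ is a polynomial in $w$. As $\tilde\omega_n=z^n+O(z^{-1})$, it equals $\omega_n$. This proves (3.1).

In the $q$-KdV case, $g(w)^N\Xi\psi_0=LT\psi_0\in K[w]\psi_0$, so $g^N$ is a polynomial by (3.5). Finally, the $z^0$ term of the second equation in (3.6) is
$$s-\sigma=f-\mu=(1-\theta)\Xi_{m-1}. \tag{3.7}$$
The right side lies in $\mathcal O$ and vanishes at $x=0$. This property determines $\sigma$, because $\mathcal O\cap\mathbb C(x)=\mathbb C$.

### D. Factorization into elementary DBTs

It remains to factor $T$, and we may assume that $m\ge1$. Put
$$\delta_nX=\partial_nX+X\omega_n(D).$$
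By (3.1), the left ideal $\mathcal DT$ is stable under every $\delta_n$.

*Step 1: $T\notin\mathcal D\Lambda$.* Sending $\Lambda$ to $0$ is a ring homomorphism $\mathcal D\to K$, and it sends $T$ to $\Xi(\mu)$. Suppose that $\Xi(\mu)=0$. Then $\mu$ is integral over $\mathcal O$, so it has no fixed pole and is constant. But then $w-\mu$ divides $\Xi$, contrary to primitivity. Consequently $\Lambda$ acts surjectively, hence bijectively, on the $m$-dimensional $K$-space $\mathcal D/\mathcal DT$.

*Step 2: there is a nonconstant $Q\in F[w]$ with $TQ(D)\in\mathcal DT$.* In the $q$-KdV case take $Q=P$. In the $q$-KP case,
$$T\omega_n(D)\equiv-\sum_j(\partial_n\Xi_j)D^j\pmod{\mathcal DT}.$$
Differentiation raises the order of a pole by at most one. So the right sides, for all $n$, lie in one finite-dimensional $F$-space. A linear relation among them gives $Q$.

*Step 3: there is a monic $b\in\mathbb C[w]$ with $b(D)\in\mathcal DT$.* Right multiplication by $Q(D)$ is a $K$-linear map of $\mathcal D/\mathcal DT$. It commutes with the bijective $\theta$-semilinear map $\Lambda$. Its characteristic polynomial $\chi$ is therefore $\theta$-invariant, so it has coefficients in $F$. By the Cayley-Hamilton theorem, $\chi(Q(D))\in\mathcal DT$.

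Thus the ideal $\{b\in F[w]:b(D)\in\mathcal DT\}$ is nonzero. It is stable under every $\partial_n$, since $(\partial_nb)(D)=\delta_n(b(D))-\omega_n(D)b(D)$. Its monic generator therefore has coefficients in $\mathbb C$.

*Step 4: the chain of solutions.* Write $b=\prod_i(w-w_i)$ and consider the left ideals
$$\mathcal DT+\mathcal D\prod_{i\le j}(D-w_i),\qquad 0\le j\le\deg b .$$
They descend from $\mathcal D$ to $\mathcal DT$, with successive quotients of dimension at most one. They are stable under the $\delta_n$ and, in the $q$-KdV case, under right multiplication by $P(D)$. The distinct ones are $\mathcal DT_i$, with $T_i$ monic of order $i$, $T_0=1$ and $T_m=T$.

Put $\mathcal L_i=T_ig(D)T_i^{-1}$ and write $\delta_nT_i=B_n^{(i)}T_i$ with $B_n^{(i)}\in\mathcal D$. Then
$$B_n^{(i)}=(\partial_nT_i)T_i^{-1}+T_i\omega_n(D)T_i^{-1}. \tag{3.8}$$
This differs from $\mathcal L_i^n$ by an operator of negative order, so it equals $(\mathcal L_i^n)_+$. Differentiating $\mathcal L_i$ now gives (2.1). In the $q$-KdV case, $L_i=\mathcal L_i^N$ lies in $\mathcal D$. So every $\mathcal L_i$ is a rational solution.

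*Step 5: each link is an elementary DBT.* We have $T_{i+1}=U_iT_i$ with $U_i=\Lambda-\beta_i$, and $\beta_i\neq0$ by Step 1. From (3.8),
$$\partial_nU_i+U_iB_n^{(i)}=B_n^{(i+1)}U_i .$$
This is the compatibility condition of the equations $\Lambda\phi=\beta_i\phi$ and $\partial_n\phi=(B_n^{(i)}\phi)$. They define a wave function $\phi$, namely the class of $1$ in $\mathcal D/\mathcal DU_i$. We have $U_i=\theta(\phi)\partial_q\phi^{-1}$.

In the $q$-KdV case, $(L_i\phi)=\lambda\phi$ for some $\lambda\in K$. The relation $U_iL_i=L_{i+1}U_i$ gives $\theta(\lambda)=\lambda$. The Lax equations then give $\partial_n\lambda=0$, so $\lambda\in\mathbb C$. This completes the proof of Theorem 1. ∎

## IV. WRONSKIAN REPRESENTATIONS

Fix a stationary solution $g(D)$. Let $\mathcal E$ be the complex span of the functions
$$\partial_w^j\exp\sum_{n\in I}\omega_n(w)t_n,\qquad j\ge0,\quad w\in\mathbb C .$$
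On $\mathcal E$ we have $\partial_n=\omega_n(\partial)$. We assume that $F\supset\mathcal E$. This holds when $F$ is built from formal power series or, for finite $I$, from meromorphic functions. The kernel $\mathcal E_b$ of $b(\partial)$ in $\mathcal E$ has dimension $\deg b$.

Call a finite-dimensional $\mathbb C(x)$-subspace $V\subset\mathbb C(x)\otimes\mathcal E$ *admissible* if
$$(\partial-\mu)V\subset\theta(V),\qquad\text{and in the $q$-KdV case also}\quad P(\partial)V\subset V. \tag{4.1}$$

**Proposition 7:** Let $V$ be admissible. Let $\tau$ be the Wronskian in $t_1$ of a basis of $V$, and let $\Xi(\partial)\in K[\partial]$ be the monic operator of order $\dim V$ annihilating $V$. Then $T=\Xi(D)$ defines a rational solution through (3.1), and
$$s=\sigma+\partial\ln\frac{\theta(\tau)}{\tau}. \tag{4.2}$$
Every rational solution arises in this way.

*Proof.* Let $\psi_0$ be the formal wave function of $g(D)$. For a monic $\Xi\in K[w]$, put $\psi=\Xi(D)\psi_0=\Xi(\partial)\psi_0$. By the computation (3.8), $T=\Xi(D)$ gives a solution through (3.1) exactly when $\mathcal D\psi$ contains every $\partial_n\psi$ and, in the $q$-KdV case, $P(w)\psi$.

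For $n=1$ this says that $\Lambda\psi=(\partial-f)\psi$ for some $f\in K$, and then $\mathcal D\psi=K[\partial]\psi$. So the conditions are equivalent to right divisibility by $\Xi(\partial)$ of the operators
$$\theta(\Xi)(\partial)\,(\partial-\mu),\qquad (\partial_n\Xi)(\partial)+\Xi(\partial)\omega_n(\partial),\qquad \Xi(\partial)P(\partial).$$
Suppose that the kernel of $\Xi(\partial)$ in $K$ has full dimension. Divisibility of the first and third operators then means that this kernel satisfies (4.1). Divisibility of the second means that it is stable under $\partial_n-\omega_n(\partial)$, which is automatic for a kernel spanned by elements of $\mathbb C(x)\otimes\mathcal E$. This proves the first assertion. Equation (4.2) follows as in (3.7), since $\Xi_{m-1}=-\partial\ln\tau$.

Conversely, let $T$ come from Theorem 1. Step 3 gives $b(w)\psi_0\in\mathcal D\psi=K[\partial]\psi$, so $\Xi(\partial)$ is a right divisor of $b(\partial)$. Its kernel is therefore an $m$-dimensional subspace of $C_1(x)\otimes\mathcal E_b$. It is stable under $\partial_n-\omega_n(\partial)$, which acts as $\partial_n$ on the first factor. Hence its reduced echelon basis has entries in $\mathbb C(x)$. ∎

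By Theorem 1, $s$ has no fixed pole exactly when $\sigma$ is a constant $c$. In this case the admissible spaces can be listed. Put $\kappa=\partial-c$, acting on $\mathcal E$. We use the formal $q$-exponential
$$E_q(x)=\exp\sum_{n\ge1}[x]_n,\qquad [x]_n=\frac{(1-q)^nx^n}{n(1-q^n)},$$
which satisfies $E_q(qx)=(1+(q-1)x)E_q(x)$. The $q$-Wronskian is $W_q[\phi_1,\dots,\phi_m]=\det(\partial_q^{j-1}\phi_i)$.

For an orbit $O\subset\mathbb C^\times$ of multiplication by $q$, define an operator $\nu_O$ on $\mathcal E$. On the generalized eigenspace of $\kappa$ with eigenvalue $\kappa_0$, it acts as $\kappa/\kappa_0$ if $\kappa_0\in O$, and as $0$ otherwise.

**Theorem 2:** The rational solutions for which $s$ has no fixed pole are exactly those with $\sigma=c\in\mathbb C$ and, up to a factor independent of the times,
$$\tau=W_q[\phi_1,\dots,\phi_m],\qquad \phi_i=E_q(x\kappa)v_i . \tag{4.3}$$
Here $v_1,\dots,v_m$ is a basis of a subspace $\mathcal C\subset\mathcal E$ which is stable under every $\nu_O$ and, in the $q$-KdV case, under $P(\partial)$.

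*Proof.* We work inside a space $\mathcal E_b$. The first condition in (4.1) becomes $(1+(q-1)x\kappa)V=\theta(V)$. Over $\mathbb C((x))$, it says that $E_q(x\kappa)^{-1}V$ is $\theta$-stable. The reduced echelon basis of a $\theta$-stable space is constant. So the condition means that $V=E_q(x\kappa)\mathcal C$ over $\mathbb C((x))$, for some $\mathcal C\subset\mathcal E_b$.

The space $V$ is stable under $P(\partial)$ exactly when $\mathcal C$ is. Since $\partial\phi_i=(\partial_q+c)\phi_i$, the Wronskian in $t_1$ of the $\phi_i$ equals (4.3). It remains to show that $E_q(x\kappa)\mathcal C$ is defined over $\mathbb C(x)$ if and only if $\mathcal C$ is stable under the $\nu_O$.

Let $\mathcal A$ be the commutative algebra generated by $\kappa$ on $\mathcal E_b$, and let $\mathcal A_{\mathcal C}$ be the subalgebra preserving $\mathcal C$.

Suppose that all $\nu_O$ lie in $\mathcal A_{\mathcal C}$, and choose a point $\kappa_O$ in each orbit. The ratio $E_q(q^jx)/E_q(x)$ is rational, and $E_q(x\kappa)$ is polynomial in $x$ where $\kappa$ is nilpotent. So $E_q(x\kappa)$ is an invertible element of $\mathbb C(x)\otimes\mathcal A$ times $\prod_OE_q(x\kappa_O\nu_O)$. The last product preserves $\mathbb C((x))\otimes\mathcal C$. Hence $E_q(x\kappa)\mathcal C$ is defined over $\mathbb C(x)$.

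Conversely, suppose that $V=E_q(x\kappa)\mathcal C$ is defined over $\mathbb C(x)$. Put $\ell=x\partial_x\ln E_q(x\kappa)\in\mathcal A[[x]]$. The operator $x\partial_x$ induces a $\mathbb C(x)$-linear map $V\to(\mathbb C(x)\otimes\mathcal E_b)/V$, which over $\mathbb C((x))$ is multiplication by $\ell$. A linear system that is solvable over an extension field is solvable over the ground field. So this map is also multiplication by some $\ell'\in\mathbb C(x)\otimes\mathcal A$, and $\ell\equiv\ell'$ modulo $\mathcal A_{\mathcal C}$. The functional equation of $E_q$ gives
$$(\theta-1)\ell'\equiv1-(1+(q-1)x\kappa)^{-1}\pmod{\mathcal A_{\mathcal C}}.$$

On the generalized eigenspace with eigenvalue $\kappa_0\in O$, the inverse on the right is $(1-\nu_Ox/x_0)^{-1}$, where $x_0=1/((1-q)\kappa_0)$. This is a pure polar part at $x_0$. Write the polar parts of $(\theta-1)\ell'$ at the points $x_0$ of one orbit, each in its own variable $X=x/x_0$. Their sum telescopes to zero. Hence
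$$\pi_O(1-\nu_OX)^{-1}\equiv0\pmod{\mathcal A_{\mathcal C}},$$
where $\pi_O$ is the projection onto the generalized eigenspaces belonging to $O$. The coefficient of $X$ shows that $\nu_O\in\mathcal A_{\mathcal C}$. ∎

In particular, the polynomial tau-functions constructed in [7,8] exhaust the decaying case.

**Proposition 8:** Let $L$ be a rational solution of the first $q$-KdV flow, and possibly of further flows. Suppose that $s$ has no fixed pole and that all $u_i$ vanish at $x=\infty$. Then $L$ is obtained from $\partial_q^N$ by elementary DBTs, and
$$\tau=\tau_0(t_1+[x]_1,\ t_2+[x]_2,\ \dots),$$
where $\tau_0$ is a polynomial tau-function of the ordinary $N$-th KdV hierarchy. Times outside $I$ are set to zero.

*Proof.* Take $T$ as constructed in Sec. III. Evaluation at $x=\infty$ is a ring homomorphism from the $q$-differential operators regular there to a commutative polynomial ring. Applied to $LT=TP(D)$, it gives $P(w+c)=w^N$. Since $P$ has no $w^{N-1}$ term, $c=0$ and $P=w^N$.

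The points of one orbit have distinct $N$-th powers. Stability under $\kappa^N$ and the $\nu_O$ therefore makes $\mathcal C$ the direct sum of its intersections with the generalized eigenspaces of $\kappa$. The summand for an eigenvalue $\kappa_0\ne0$ is stable under $\kappa$. If it were nonzero, $V$ would contain an eigenvector of $\partial$, and $w-\kappa_0$ would divide $\Xi$. This contradicts primitivity.

So $\mathcal C$ consists of polynomials, on which $\partial_n=\partial^n$, and it is stable under $\partial^N$. Its Wronskian $\tau_0$ is thus a tau-function of the $N$-th KdV hierarchy [15]. On these polynomials $E_q(x\partial)$ acts as the shift $t_n\mapsto t_n+[x]_n$. ∎

## V. $q$-DEFORMED KdV HIERARCHY ($N=2$)

For $N=2$ we write $t=t_1$ and
$$L=\Lambda^2+(f+\theta(f))\Lambda+a_0,\qquad a_0=u_0-\frac{u_1}{(q-1)x}+\frac1{(q-1)^2x^2}.$$
The first flow is a dressing chain [12]:
$$\partial a_0=0,\qquad \partial(f+\theta(f))=f^2-\theta(f)^2+\theta(a_0)-a_0 . \tag{5.1}$$
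The solitons of [5] have $u_1=(q-1)xu_0$, which fixes $a_0=((q-1)x)^{-2}$. In general $a_0$ is an arbitrary function of $x$.

Sending $\Lambda$ to $0$ shows that every elementary DBT preserves $a_0$. For the stationary operator $P(D)$ we have $a_0=P(\mu)$. Theorem 1 therefore gives the following criterion.

**Proposition 9:** For a given $a_0\in\mathbb C(x)$, the system (5.1) has a solution rational in $x$ if and only if $a_0$ differs by a constant from the square of a rational function.

Two examples show why the vacuum is not enough. In both we take $P=w^2$.

First, let $r\in\mathbb C(x)$ be nonconstant and put $\mu=1/(r-\theta(r))$. Then $(\partial-\mu)(t+r)=-\mu\,(t+\theta(r))$, so the line spanned by $t+r$ is admissible. It gives
$$f=\mu+\frac1{t+\theta(r)}-\frac1{t+r},\qquad a_0=\mu^2 .$$
For $r=x$ we have $\sigma=0$ and recover the simplest $q$-Schur solution. For $r=x^2$, the function $a_0$ has a pole of order four at the origin. No sequence of elementary DBTs connects this solution to an operator with constant coefficients, since $a_0$ is then at most quadratic in $1/x$.

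Second, take $p\neq0$ and $\sigma=-(1+q)p/2$. The eigenvalues $p$ and $qp$ of $\kappa$ lie in one orbit and give the same value of $P$. By Theorem 2 we obtain, after removing a factor that does not affect (4.2),
$$\tau=1+A\,\bigl(1+(q-1)px\bigr)\,e^{(q-1)pt},\qquad A\in\mathbb C .$$
This solution is exponential in time and rational in $x$. By Proposition 8, no such solution without fixed poles exists on the background $\partial_q^2$.

## VI. CONCLUDING REMARKS

The first elementary DBT of [5], applied to stationary operators, produces every rational solution of the $q$-KdV and $q$-KP hierarchies. The adjoint, binary and mixed transformations of [5,6] therefore give no further rational solutions.

Two features of Theorem 1 cannot be dropped. First, for the $q$-KP hierarchy the first flow alone is not enough. Take $f=h(t_1)/x$ with $h$ arbitrary. Since $\theta-1$ is bijective on $x^{-1}F[x^{-1}]$, the equations $(\theta-1)y_k=\partial l_k$ can be solved recursively in this space. The resulting operator satisfies the first flow. For nonconstant $h$, however, $s$ has a time-dependent residue at $x=0$, which (3.7) excludes.

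Second, the shift must be multiplicative. If $\theta$ is replaced by $x\mapsto x+1$, then $f=t$ and $a_0=2x$ solve (5.1), although $a_0$ is not a square plus a constant.

We have not treated the case where $q$ is a root of unity. Nor have we studied the motion of the poles. Iliev [11] asked for a one-to-one correspondence between rational solutions of the $q$-KP hierarchy and $q$-deformed Calogero-Moser systems. Theorem 2 describes the solutions without fixed poles that such a correspondence would have to cover, including those with colliding poles.
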